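# Exact Static Potential for the Eigenmodes of Ion Crystals with Micromotion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pseudopotential theory misses the eigenfrequencies of planar ion crystals at the percent level, and accurate values are obtained by solving a time-dependent Floquet problem numerically. We prove that a static description suffices when the secular motion is slow compared with the drive. The rf-periodic crystals are exactly the critical points of a time-independent potential, whose Hessian decides their linear stability exactly. The same Hessian gives every eigenfrequency, however soft, with a relative error of order $q^2(\omega_{\max}/\Omega)^2$. For stable planar crystals this bound is independent of the number of ions. To leading order, micromotion amounts to an explicit anisotropic correction of Coulomb's law. For the three-ion zigzag crystal the resulting closed formulas give 715.3 and 1078.4 kHz, where the published Floquet calculation gives 715.1 and 1078.5 kHz.

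---

Laser-induced interactions between trapped ions are designed from the eigenmodes of the ion crystal. For a linear chain these follow from pseudopotential theory (PPT), which replaces the rf trap by a static harmonic well [1]. Planar crystals, now available with more than a hundred ions [2,3], generally extend away from the rf node, so that the Coulomb forces are modulated at the drive frequency $\Omega$. Kaufmann *et al.* [4] found that PPT misses a zigzag mode of three ions by 37 kHz. They recovered the measured spectrum with the Floquet-Lyapunov theory (FLT) of Landa *et al.* [5], and suggested that an effective Hamiltonian containing these effects could be constructed.

FLT assumes a periodic crystal and finds its modes numerically, case by case [5,6]. Static descriptions are so far approximate. Rf-averaged couplings have been used for the transverse modes of planar crystals [7,8], and the rf-averaged Coulomb energy in Floquet coordinates has been evaluated numerically [9]. Improved pseudopotentials predict the shapes of crystals of two to four ions [10,11], and Ref. [11] notes that no exact classical construction is known. General high-frequency expansions also contain corrections to the inertia [12,13]. To our knowledge, none of these approaches provides an exact stability criterion or a proven error bound for the spectrum of a large crystal.

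Here we obtain both, for all $3N$ modes of $N$ ions and without expanding in the Mathieu parameter $q$. We use the classical saddle-point reduction of the action [14] and an argument of the kind familiar from reversible periodic orbits [15]. The new ingredients are estimates that depend on relative micromotion only. They remain valid when the outer ions oscillate over many lattice spacings. All proofs are in the Supplemental Material.

With time $\xi=\Omega t/2$ and length unit $(e^2/\pi\epsilon_0m\Omega^2)^{1/3}$, identical ions in a quadrupole trap obey

$$
\ddot R_{n,i}+(a_i-2q_i\cos2\xi)R_{n,i}=-\frac{\partial V}{\partial R_{n,i}},\qquad V=\sum_{n<m}\frac1{|R_n-R_m|},\tag{1}
$$

where $i\in\{x,y,z\}$ and $q=\max|q_i|\le1$. As in Ref. [5], a *crystal* is a collision-free, even, $\pi$-periodic solution. A mode with Floquet multipliers $e^{\pm i\pi\beta}$ has frequency $\beta\Omega/2$. Brackets $\langle\cdot\rangle$ denote the rf average.

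Let $u_i(\xi)>0$ be the lowest periodic Mathieu function, with characteristic value $a_0(q_i)$ [16]. We normalize it by $\langle u_i^{-2}\rangle=1$, which makes the effective mass equal to one. Put $\delta_i=a_i-a_0(q_i)$, which is positive for a stable single ion, and $U=\mathrm{diag}(u_x,u_y,u_z)$. The substitution $R_n=U\mathsf x_n$ turns Eq. (1) exactly into

$$
\frac{d}{d\xi}\big(U^2\dot{\mathsf x}\big)=-\nabla P,\qquad P(\mathsf x,U)=\frac12\sum_{n,i}\delta_iu_i^2\mathsf x_{n,i}^2+V(U\mathsf x).\tag{2}
$$

The average of $P$ at a fixed configuration $X$ is the *dressed potential*

$$
W_0(X)=\frac12\sum_{n,i}\nu_i^2X_{n,i}^2+\sum_{n<m}\phi(X_n-X_m),\qquad \nu_i^2=\delta_i\langle u_i^2\rangle,\quad \phi(\mathbf r)=\Big\langle\frac1{|U\mathbf r|}\Big\rangle.\tag{3}
$$

Our small parameter is

$$
\varepsilon(X)=\delta+\max_n\sum_{m\ne n}|X_n-X_m|^{-3},\qquad\delta=\max_i\delta_i.\tag{4}
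$$

For small $\delta$, the first term is comparable to $(\omega_{\max}/\Omega)^2$, where $\omega_{\max}$ is the largest center-of-mass (c.m.) frequency. Displacements and forces are measured in the norm

$$
|v|_X=\max\Big\{\max_{n\ne m}\frac{|v_n-v_m|}{|X_n-X_m|},\ \frac{|\bar v|}{1+|\bar X|}\Big\},
$$

where the bar is the mean over ions. Hessians are written $W''$, and $\|\cdot\|$ is the Euclidean operator norm. Throughout, $C$, $\varepsilon_0$, $\varepsilon_1$ and $\delta_*$ are positive constants **independent of $N$ and of the trap parameters**. The value of $C$ may change between formulas.

*Equilibrium positions.*—These are determined exactly by a static potential close to $W_0$.

**Theorem 1.** *On the set $\varepsilon(X)<\varepsilon_0$ there are a smooth potential $W(X)$ and even periodic functions $w(\xi;X)$, with $\langle w\rangle=0$ and $|w|_X\le Cq\varepsilon$, that have the following properties.*

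*(a) $U(X+w)$ is a crystal if and only if $\nabla W(X)=0$.*

*(b) $|\nabla W-\nabla W_0|_X\le Cq^2\varepsilon^2$ and $\|W''-W_0''\|\le Cq^2\varepsilon^2$.*

*(c) Every crystal $R$ for which*

$$
\varepsilon_R=\delta+\max_n\sum_{m\ne n}\big\langle|R_n-R_m|^{-3}\big\rangle<\varepsilon_1
$$

*arises in this way, with $X=\langle U^{-1}R\rangle$ and $\varepsilon(X)\le C\varepsilon_R$.*

The function $w$, and with it $W$, is obtained from an iteration that converges geometrically at a rate independent of $N$.

*Structural phase transitions.*—The crystal loses linear stability exactly where $W$ loses positive curvature.

**Theorem 2.** *(a) A crystal of Theorem 1 is linearly stable if $W''(X)$ is positive definite. It has an exponentially growing mode if $W''(X)$ has a negative eigenvalue.*

*(b) Let $\delta<\delta_*$. Every crystal that lies in a principal plane of the trap and has no exponentially growing mode satisfies $\varepsilon_R\le C\delta<\varepsilon_1$.*

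Part (a) excludes any further instability caused by the drive in this regime. By part (b), the smallness condition for a stable planar crystal is a condition on the trap alone.

*Normal mode frequencies.*—These follow from the same Hessian, which is our main result.

**Theorem 3.** *For a crystal of Theorem 1, let $\lambda_1\le\dots\le\lambda_{3N}$ be the eigenvalues of $W''(X)$. Its $6N$ Floquet multipliers are $e^{\pm i\pi\beta_j}$, where $\beta_j^2$ is real and*

$$
|\beta_j^2-\lambda_j|\le Cq^2\varepsilon\,|\lambda_j|,\qquad j=1,\dots,3N.\tag{5}
$$

The error is relative for each mode, and no spectral gap is needed. The bound therefore covers dense spectra and modes arbitrarily close to a transition.

Theorems 1–3 and Weyl's inequality together give an explicit statement. Let $\lambda_j^0$ be the ordered eigenvalues of $W_0''(X)$. For $\delta<\delta_*$ and **every stable planar crystal, with any number of ions,**

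$$
|\beta_j^2-\lambda_j^0|\le Cq^2\delta^2,\qquad j=1,\dots,3N.\tag{6}
$$

The order of this error cannot be improved. For a single ion, the Mathieu expansion [16, Eq. 28.15.1] gives $\beta^2-\nu^2=q^2\delta^2/[2(1-\delta)]+O(q^4)$.

For small $q$, the pair potential is $\phi=\phi_2+O(q^4)$, with

$$
\phi_2(\mathbf r)=\frac1r\Big[1-\frac14\,\hat{\mathbf r}\cdot Q^2\hat{\mathbf r}+\frac3{16}\,(\hat{\mathbf r}\cdot Q\hat{\mathbf r})^2\Big],\qquad Q=\mathrm{diag}(q_x,q_y,q_z).\tag{7}
$$

**Corollary.** *Fix $N$, $q_i/q$, $\delta_i/q^2$ and a nondegenerate PPT minimum. For small $q$ there is a linearly stable crystal near it. Repeat the PPT calculation with the true c.m. frequencies and with $1/r$ replaced by $\phi_2$. This gives the positions $X$ and all eigenfrequencies with relative error $O(q^4)$. The mean ion positions are $(1+3Q^2/16)X_n$ to the same accuracy.*

PPT itself has relative errors of order $q^2$. The constant in the Corollary depends on the chosen minimum. Rewritten in mean positions, Eq. (7) reproduces the angular term of Refs. [10,11]. The rescaling to $X$ accounts for the change of inertia, which is needed for the frequencies.

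We apply the Corollary to the three-ion zigzag of Ref. [4], which lies in the $yz$ plane of a trap with $q_x=-q_y$ and $q_z=0$. Let $\alpha=\omega_z^2/\omega_y^2$, and let $\sigma$ be the squared sine of the angle between a zigzag bond and the $z$ axis. Define

$$
\begin{aligned}
A_z&=1-q^2\big(\tfrac34\sigma-\tfrac{15}{16}\sigma^2\big),&A_y&=1+q^2\big(\tfrac12-\tfrac32\sigma+\tfrac{15}{16}\sigma^2\big),\\
A_x&=1+q^2\big(\tfrac12+\tfrac{15}{16}\sigma^2\big),&B&=3+q^2\big(\tfrac32-\tfrac{15}2\sigma+\tfrac{105}{16}\sigma^2\big),
\end{aligned}\tag{8}
$$

together with $\chi=A_z/(3A_y)$, $\tau=B/(3A_y)$ and $\gamma=(1+q^2/2)(\alpha-\chi)$. The bond angle is fixed by

$$
3\alpha A_y=A_z+\tfrac14(1-\sigma)^{-3/2}.\tag{9}
$$

At $\sigma=0$ this places the linear-to-zigzag transition at $\alpha=5/[12(1+q^2/2)]$. Apart from the c.m. modes, the in-plane values of $\omega^2/\omega_y^2$ are the eigenvalues of

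$$
H_a=\begin{pmatrix}3\alpha-\sigma\tau&\tau\sqrt{3\sigma(1-\sigma)}\\ \tau\sqrt{3\sigma(1-\sigma)}&3-3(1-\sigma)\tau\end{pmatrix},\qquad
H_b=\begin{pmatrix}\frac53-\gamma-(1-\sigma)\tau&\tau\sqrt{3\sigma(1-\sigma)}\\ \tau\sqrt{3\sigma(1-\sigma)}&\alpha+6\chi-3\sigma\tau\end{pmatrix}.\tag{10}
$$

The lower eigenvalues belong to the modes called $zz(a)$ and $zz(b)$ in Ref. [4]. The two remaining out-of-plane modes have

$$
\omega^2=\omega_x^2-\omega_y^2\frac{A_x}{A_y},\qquad\omega^2=\omega_x^2-\omega_y^2\Big(\gamma+\frac{A_x}{3A_y}\Big).\tag{11}
$$

For the comparison we take from Ref. [4] the drive frequency 35.07 MHz, the measured $x$ frequency 2940 kHz, and the $y$ and $z$ frequencies 1690.7 and 1239.5 kHz of the FLT fit. Laplace's equation $\sum a_i=0$, with $a_i\simeq\beta_i^2-q_i^2/[2(1-\beta_i^2)]+7q_i^4/128$ for the c.m. exponents $\beta_i$, gives $q^2=0.0418$. Substitution yields $\alpha=0.537477$, $\sigma=0.45386$, $\chi=0.33111$ and $\tau=0.99180$. The lower eigenvalues of $H_a$ and $H_b$ are then $0.40681$ and $0.17900$.

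**Table I.** Zigzag frequencies $\omega/2\pi$ in kHz. The last three rows use the same $\omega_y$ and $\omega_z$.

| | $zz(b)$ | $zz(a)$ |
|---|---|---|
| Experiment [4] | 714(2) | 1078(2) |
| FLT [4] | 715.1 | 1078.5 |
| PPT, Eq. (10) at $q=0$ | 712.6 | 1054.9 |
| Eq. (10) | 715.3 | 1078.4 |

The closed formulas agree with FLT to about 0.2 kHz. Since $\omega_y$ and $\omega_z$ come from a fit that included the zigzag lines, this is a check against FLT and not an independent prediction of the data.

At fixed c.m. frequencies, micromotion raises *both* modes, by 23.5 and 2.7 kHz. The larger differences quoted in Ref. [4], $+37$ and $-15$ kHz, include the response of PPT to the difference between measured and fitted c.m. frequencies. Equation (11) further predicts downward shifts of about 17 and 9 kHz for the out-of-plane modes.

*Conclusion.*—The positions and the linear stability of an ion crystal with micromotion are governed exactly by a static potential. Its Hessian gives the spectrum with a controlled error, and Eqs. (3) and (7) make the calculation as simple as PPT.

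We have not evaluated the constants, so the theorems do not certify the last digits of Table I. Equation (6) is evaluated at the true configuration $X$, whose determination from $W_0$ is sensitive to soft modes. For three-dimensional crystals at fixed ion spacing, $\varepsilon$ grows like $\log N$, and the bounds inherit this growth. Nonlinear stability is not addressed.

## Supplemental Material

We use that $u_i$ is even in $\xi$ and analytic in $q_i$ [16]. Hence $C^{-1}\le u_i\le C$ and $\|U-1\|\le Cq$.

### A. Coulomb estimates

**Lemma.** *Let $\mathsf x=X+w$ with $|w|_X\le1/2$, and let $U$ be diagonal with entries in a fixed compact interval of $(0,\infty)$. Then $|\nabla P|_X\le C\varepsilon$ and $\|P''\|\le C\varepsilon$. The same bounds hold for the first and second derivatives of $\nabla P$ and $P''$ in $(\mathsf x,U)$, taken along vectors with $|v|_X\le1$ and diagonal matrices of norm at most one.*

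*Proof.* The trap term obeys these bounds because $|\mathsf x|_X\le3/2$. The Coulomb forces sum to zero, so only their differences matter.

The force of ion $m$ on ion $n$, or any of the stated derivatives of it, has the form $f(\Xi_{nm})$ with

$$
\Xi_{nm}=(\mathsf x_n-\mathsf x_m,\ v_n-v_m,\ v'_n-v'_m).
$$

Here $f$ is homogeneous of degree $-2$ and smooth where the first entry is nonzero. The argument lies in the cone where the last two entries are at most twice as long as the first. On this cone,

$$
|f(\Xi)-f(\Xi')|\le C|\Xi-\Xi'|\big(|\Xi|^{-3}+|\Xi'|^{-3}\big).\tag{S1}
$$

If $|\Xi-\Xi'|$ is below a small fixed fraction of $\max(|\Xi|,|\Xi'|)$, this is the mean value theorem. Otherwise it follows from $|f(\Xi)|\le C|\Xi|^{-2}$.

To compare the forces on ions $n$ and $l$, apply Eq. (S1) to $\Xi_{nm}$ and $\Xi_{lm}$ for each $m\ne n,l$. Their difference is $\Xi_{nl}$, and $|\Xi_{nm}|$ is comparable to $|X_n-X_m|$. The pair $(n,l)$ itself contributes at most $C|X_n-X_l|^{-2}$. The total is therefore at most $C\varepsilon|X_n-X_l|$.

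In the Hessian and its derivatives, each pair contributes at most $C|c_n-c_m|^2/|X_n-X_m|^3$ to the absolute value of the quadratic form at $c$. The sum is at most $C\varepsilon\sum_n|c_n|^2$. ∎

Without the vectors $v,v'$, the same argument gives, for any collision-free $\mathsf x$,

$$
|\nabla_nP-\nabla_lP|\le C(\delta+\kappa_n+\kappa_l)|\mathsf x_n-\mathsf x_l|,\qquad\kappa_n=\sum_{m\ne n}|\mathsf x_n-\mathsf x_m|^{-3}.\tag{S2}
$$

### B. Proof of Theorem 1

For periodic $g$, let $Tg$ be the periodic solution $w$ of

$$
-\frac{d}{d\xi}(U^2\dot w)=g-\langle g\rangle,\qquad\langle w\rangle=0.
$$

Two integrations give $\sup|Tg|\le C\langle|g|\rangle$ for each component. The operator $T$ annihilates constants and preserves evenness. It acts in the same way on every ion, so it commutes with pair differences and with the mean over ions.

Consider the equation

$$
w=T\,\nabla P(X+w,U)\tag{S3}
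$$

on the ball $\sup_\xi|w|_X\le1/2$ of continuous even periodic functions. By the Lemma, the right side has Lipschitz constant $C\varepsilon$. At $w=0$ it equals $T[\nabla P(X,U)-\nabla P(X,1)]$, which has norm at most $Cq\varepsilon$. For small $\varepsilon_0$ there is thus a unique fixed point, and $|w|_X\le Cq\varepsilon$. It is smooth in $X$ by the implicit function theorem.

*(a)* Define

$$
W(X)=\big\langle P(X+w,U)-\tfrac12\dot w\cdot U^2\dot w\big\rangle.
$$

Equation (S3) says that this expression is stationary under mean-zero variations of $w$. Hence $\nabla W=\langle\nabla P(X+w,U)\rangle$. Equation (S3) is the oscillating part of Eq. (2), and $\nabla W=0$ is its average. This proves (a).

*(b)* Put $K(\xi)=P''(X+w,U)$, $\bar K=\langle K\rangle$ and $k=K-\bar K$. Comparison with the constant matrix $P''(X,1)$ gives

$$
\|K\|\le C\varepsilon,\qquad\|k\|\le Cq\varepsilon.\tag{S4}
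$$

Let $F$ stand for $\nabla P$ or $P''$, measured in the norm used for it in the Lemma. Because $\langle w\rangle=0$,

$$
\langle F(X+w,U)-F(X,U)\rangle=\big\langle[\partial_{\mathsf x}F(X,U)-\partial_{\mathsf x}F(X,1)]\,w\big\rangle+O(q^2\varepsilon^3)=O(q^2\varepsilon^2).
$$

This proves the gradient bound, and also $\|\bar K-W_0''\|\le Cq^2\varepsilon^2$. Differentiating Eq. (S3) along a constant vector $c$ gives

$$
W''c=\bar Kc+\langle k\tilde y\rangle,\qquad\tilde y=T(kc+K\tilde y).\tag{S5}
$$

From now on, the norm of a vector-valued function is its root-mean-square Euclidean norm, in which $T$ is bounded. Then $\|\tilde y\|\le Cq\varepsilon|c|$, so $\|W''-\bar K\|\le Cq^2\varepsilon^2$. This proves (b).

*(c)* Put $\mathsf x=U^{-1}R$, $X=\langle\mathsf x\rangle$ and $w=\mathsf x-X$. Equation (2) implies Eq. (S3), and $\langle\kappa_n\rangle\le C\varepsilon_R$. By Eq. (S2),

$$
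\sup|w_n-w_l|\le C\varepsilon_R\big(|X_n-X_l|+\sup|w_n-w_l|\big).
$$

Likewise $\sup|\bar w|\le C\delta(|\bar X|+\sup|\bar w|)$. For small $\varepsilon_1$ we obtain $\sup|w_n-w_l|\le|X_n-X_l|/2$. The $X_n$ are distinct because there are no collisions, and $|w|_X\le1/2$. It follows that $\varepsilon(X)\le C\varepsilon_R<\varepsilon_0$, and $w$ is the unique fixed point found above. ∎

### C. Proof of Theorems 3 and 2(a)

The linearization of Eq. (2) is

$$
\dot y=U^{-2}p,\qquad\dot p=-Ky.
$$

Write $U^{-2}=1+\mu$. Then $\|\mu\|\le Cq$, and $\langle\mu\rangle=0$ by our normalization. We seek solutions

$$
y=e^{i\beta\xi}(c+\tilde y),\qquad p=e^{i\beta\xi}(d+\tilde p),
$$

with $c,d$ constant and $\tilde y,\tilde p$ periodic with mean zero.

*Reduction to a matrix.* Let $D=\partial_\xi+i\beta$, and let $\Gamma$ remove the mean and then invert $D$. For complex $|\beta|\le1$, $\Gamma$ is analytic in $\beta$ and has norm at most one, since $|2n+\beta|\ge1$ for integers $n\ne0$. The equations split into

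$$
\tilde y=\Gamma(\mu d+U^{-2}\tilde p),\qquad\tilde p=-\Gamma(kc+K\tilde y),\tag{S6}
$$

$$
i\beta c=d+\langle\mu\tilde p\rangle,\tag{S7}
$$

$$
0=i\beta d+\bar Kc+\langle k\tilde y\rangle.\tag{S8}
$$

By Eq. (S4), Eq. (S6) has a unique solution for small $\varepsilon$. It is analytic in $\beta$ and obeys

$$
\|\tilde y\|\le Cq(|d|+\varepsilon|c|),\qquad\|\tilde p\|\le Cq\varepsilon(|c|+|d|).
$$

Equation (S7) then determines $d$ as a linear function of $c$, with $|d-i\beta c|\le Cq^2\varepsilon|c|$. The right side of Eq. (S8) becomes $S(\beta)c$, where the matrix $S$ is analytic and

$$
\|S(\beta)-\bar K+\beta^2\|\le Cq^2\varepsilon\qquad(|\beta|\le1).\tag{S9}
$$

Each vector in the kernel of $S(\beta)$ gives a Floquet solution.

*Properties of $S$.* Three facts are needed.

1. At $\beta=0$, Eqs. (S6) and (S7) imply $\tilde y=T(kc+K\tilde y)$. By Eq. (S5), $S(0)=W''$.

2. The matrices $K$ and $U$ are even in $\xi$. Reversing the signs of $\xi$, $p$ and $\beta$ therefore shows that $S(-\beta)=S(\beta)$.

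3. The function $Y=c+\tilde y$ satisfies $D(U^2DY)+KY=S(\beta)c$. For real $\beta$, integration by parts gives
$$
c'^\dagger S(\beta)c=\big\langle Y'^\dagger KY-(DY')^\dagger U^2DY\big\rangle,
$$
where $Y'$ belongs to $c'$. Thus $S(\beta)$ is Hermitian. Complex conjugation turns it into $S(-\beta)$, so it is also real.

Hence $S$ is a power series in $s=\beta^2$ with real symmetric coefficients. In particular, it is real symmetric for negative $s$ as well.

The matrix $S(\beta)-S(0)+\beta^2$ vanishes to second order at $\beta=0$. By Eq. (S9), its norm on the unit disk is at most $\theta=Cq^2\varepsilon$. The Schwarz lemma gives

$$
\|S(\beta)-W''+\beta^2\|\le\theta|\beta|^2.\tag{S10}
$$

*Counting the modes.* For real $|s|\le1/4$, let $e_j(s)$ be the ordered eigenvalues of $S$. They are continuous, and Weyl's inequality gives

$$
|e_j(s)-\lambda_j+s|\le\theta|s|.
$$

Since $|\lambda_j|\le C\varepsilon$, the function $e_j$ has a zero $s_j$ between $\lambda_j/(1+\theta)$ and $\lambda_j/(1-\theta)$. We take the smallest zero, so that the $s_j$ are ordered. Then $\beta_j^2=s_j$ satisfies Eq. (5).

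If $r$ of the $s_j$ coincide, the kernel of $S$ there has dimension at least $r$. Different $\beta$ with $|\beta|\le1/2$ give different multipliers. When $W''$ is invertible, the exponents $\pm\sqrt{s_j}$ therefore supply $6N$ independent solutions, which is all of them.

When $W''$ is singular, replace $K$ by $K+g$ with a small constant $g$. This preserves Eq. (S4). The expression in fact 3 is stationary in $\tilde y$, so $c\cdot\partial_gS(0)c=\langle|Y|^2\rangle\ge|c|^2$. Hence $S(0)$ is invertible for small $g\ne0$. Continuity of the multipliers as $g\to0$ completes the proof of Theorem 3.

If all $\lambda_j>0$, the $6N$ solutions are bounded. If some $\lambda_j<0$, then $\beta_j$ is imaginary and nonzero, and one solution grows exponentially. This proves Theorem 2(a). ∎

### D. Proof of Theorem 2(b)

Let the crystal lie in the plane $x=0$, and put $u=u_x$. The transverse displacements $u\zeta$, with $\zeta\in\mathbb R^N$, decouple from the others. They obey the Euler-Lagrange equation of

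$$
h[\zeta]=\int_{-\pi/2}^{\pi/2}u^2\Big(|\dot\zeta|^2+\sum_{n<m}\frac{(\zeta_n-\zeta_m)^2}{|R_n-R_m|^3}-\delta_x|\zeta|^2\Big)d\xi.
$$

The Coulomb term is nonnegative. For small $\delta_*$, Poincaré's inequality therefore makes $h$ positive definite on functions that vanish at the endpoints, and also on odd functions.

For each $c$ there are thus unique even and odd solutions $\zeta_\pm$ with $\zeta_\pm(\pi/2)=c$. Define $\Lambda_\pm c=u^2\dot\zeta_\pm$ at $\xi=\pi/2$. Integration by parts shows that the matrices $\Lambda_\pm$ are symmetric and that $h[\zeta_\pm]=2c\cdot\Lambda_\pm c$. In particular $\Lambda_->0$.

Suppose $\Lambda_+$ had a positive eigenvalue. Then $\Lambda_+c=g^2\Lambda_-c$ for some $c\ne0$ and $g>0$. At $\xi=\pm\pi/2$, the solution $\zeta_++g\zeta_-$ has position and momentum

$$
(1\pm g)\,(c,\ g\Lambda_-c).
$$

The case $g=1$ contradicts uniqueness of the initial value problem. Otherwise the solution has multiplier $(1+g)/(1-g)$, whose modulus exceeds one. This is excluded by assumption, so $\Lambda_+\le0$.

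Now let $c$ be the $n$th unit vector, and put $\Delta=\sup|\zeta_+-c|$. From $h[\zeta_+]\le0$ we get

$$
\Delta^2\le\pi\int|\dot\zeta_+|^2d\xi\le C\delta(1+\Delta)^2,
$$

so $\Delta\le1/4$ for small $\delta_*$. Then $\zeta_{+,n}-\zeta_{+,m}\ge1/2$ for all $m\ne n$ and all $\xi$. Using $h[\zeta_+]\le0$ once more gives $\sum_{m\ne n}\langle|R_n-R_m|^{-3}\rangle\le C\delta$. Finally, choose $\delta_*$ so small that $\varepsilon_R<\varepsilon_1$. ∎

### E. Proof of the Corollary

The normalized Mathieu function is

$$
u_i=1-\tfrac12q_i\cos2\xi+\tfrac1{32}q_i^2\cos4\xi+\tfrac3{16}q_i^2+O(q^3).
$$

A Taylor expansion of Eq. (3) gives

$$
\phi=\Big[1+\tfrac3{16}\sum_iq_i^2r_i\partial_i+\tfrac1{16}\sum_{i,j}q_iq_jr_ir_j\partial_i\partial_j\Big]\frac1r+O(q^4),
$$

which is Eq. (7). Odd orders vanish because $Q\to-Q$ is a shift by half a period.

Rescale $X=q^{-2/3}\hat X$ and $W=q^{2/3}\hat W$. Near the PPT minimum, $\varepsilon=O(q^2)$. Theorems 1 and 3 for one ion show that $\nu_i^2$ equals the squared c.m. exponent up to a relative error $O(q^4)$.

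By Theorem 1(b), the gradient and Hessian of $\hat W$ therefore differ by $O(q^4)$ from those of the rescaled potential in the Corollary. Both potentials tend to the PPT potential as $q\to0$. By nondegeneracy and the implicit function theorem, they have minima a distance $O(q^4)$ apart, and their Hessians there differ by $O(q^4)$.

Theorem 2(a) gives stability, and Eq. (5) adds a relative error $O(q^4)$. The mean positions follow from $\langle R\rangle=\langle U\rangle X+\langle(U-1)w\rangle$. ∎

### F. Three-ion crystal

Choose units with $\omega_y=1$. The coordinates $\rho=X_1-X_3$ and $\eta=X_2-(X_1+X_3)/2$ have masses $1/2$ and $2/3$. Their potential is

$$
\tfrac14\sum_i\omega_i^2\rho_i^2+\tfrac13\sum_i\omega_i^2\eta_i^2+\phi_2(\rho)+\phi_2(\eta+\rho/2)+\phi_2(\eta-\rho/2).
$$

At a point of the $yz$ plane with $\sigma=y^2/r^2$, the derivatives of Eq. (7), denoted by subscripts, are

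$$
\phi_z=-\frac{zA_z}{r^3},\qquad\phi_y=-\frac{yA_y}{r^3},\qquad\phi_{xx}=-\frac{A_x}{r^3},
$$

$$
\phi_{zz}=\frac{2A_z-\sigma B}{r^3},\qquad\phi_{yy}=\frac{2A_y-(1-\sigma)B}{r^3},\qquad\phi_{zy}=\frac{zyB}{r^5}.
$$

The zigzag has $\rho=2b\,\hat{\mathbf z}$ and $\eta=\ell\,\hat{\mathbf y}$, with $r^2=b^2+\ell^2$. Force balance gives $r^{-3}=1/(3A_y)$ and $1/(4b^3)=\alpha-\chi$. With $b^2=(1-\sigma)r^2$, this is Eq. (9).

By reflection symmetry, the mass-weighted Hessian splits into the in-plane blocks $(\rho_z,\eta_y)$ and $(\rho_y,\eta_z)$:

$$
\begin{pmatrix}\alpha+\frac1{2b^3}+\phi_{zz}&\sqrt3\,\phi_{zy}\\ \sqrt3\,\phi_{zy}&1+3\phi_{yy}\end{pmatrix},\qquad
\begin{pmatrix}1-\gamma+\phi_{yy}&\sqrt3\,\phi_{zy}\\ \sqrt3\,\phi_{zy}&\alpha+3\phi_{zz}\end{pmatrix}.
$$

The entries for $\eta_x$ and $\rho_x$ are $\omega_x^2+3\phi_{xx}$ and $\omega_x^2-\gamma+\phi_{xx}$. All derivatives are taken at $(z,y)=(b,\ell)$. Substitution gives Eqs. (10) and (11).

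## References

[1] D. F. V. James, Appl. Phys. B **66**, 181 (1998).

[2] M. D'Onofrio *et al.*, Phys. Rev. Lett. **127**, 020503 (2021).

[3] D. Kiesenhofer *et al.*, PRX Quantum **4**, 020317 (2023).

[4] H. Kaufmann, S. Ulm, G. Jacob, U. Poschinger, H. Landa, A. Retzker, M. B. Plenio, and F. Schmidt-Kaler, Phys. Rev. Lett. **109**, 263003 (2012).

[5] H. Landa, M. Drewsen, B. Reznik, and A. Retzker, New J. Phys. **14**, 093023 (2012).

[6] L. Bond, L. Lenstra, R. Gerritsma, and A. Safavi-Naini, arXiv:2202.13681.

[7] S.-T. Wang, C. Shen, and L.-M. Duan, Sci. Rep. **5**, 8555 (2015).

[8] P. Richerme, Phys. Rev. A **94**, 032320 (2016).

[9] Z. Fu, K. Taniguchi, J. Liu, J. Reelsen, and H. Häffner, arXiv:2612.22857.

[10] M. G. Moore and R. Blümel, Phys. Rev. A **50**, R4453 (1994).

[11] V. Ursekar, J. M. Silvester, Y. S. Nam, and R. Blümel, arXiv:1606.03479.

[12] S. Rahav, I. Gilary, and S. Fishman, Phys. Rev. A **68**, 013820 (2003).

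[13] A. Besharat and A. A. Penin, arXiv:2605.28996.

[14] H. Amann and E. Zehnder, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) **7**, 539 (1980).

[15] S. Bolotin and D. Treschev, arXiv:1006.1532; A. Portaluri and L. Wu, arXiv:2609.24070.

[16] *NIST Digital Library of Mathematical Functions*, Chap. 28.
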